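\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uz}{\underline{z}}
\newcommand{\sm}{\setminus}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Maintheorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Weierstrass root finder fails for an open dense set of polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Reinke, Schleicher and Stoll found an open set of polynomials for which the
  Weierstrass (Durand--Kerner) method has an attracting cycle. We show that in
  every sufficiently large degree, the polynomials with an attracting cycle
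  form an open and \emph{dense} set, and that a generic polynomial has
  infinitely many attracting cycles. In every degree $d\ge4$, both statements
  hold inside a non-empty open set of polynomials.

  The cycles come from orbits along which two pairs of approximations
  collide at the same step. The proof needs no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

The Weierstrass method approximates all roots of a monic polynomial~$p$ of
degree~$d$ at once. It iterates the map $W_p\colon\uz\mapsto\uz'$ given by
\begin{equation}\label{Eq:W}
  z_k'=z_k-\frac{p(z_k)}{\prod_{j\ne k}(z_k-z_j)}\,,
\end{equation}
which is defined outside the set $\Delta\subset\C^d$ where two coordinates
agree. In the terminology of McMullen~\cite{McM}, the method would be
\emph{generally convergent} if, for an open dense set of polynomials, an open
dense set of starting vectors converged to the roots.

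Reinke, Schleicher and Stoll~\cite{RSS} proved that this is not the case. With
the help of computer algebra they found attracting $4$-cycles for the cubics in
a small open set, and they passed to higher degrees by adding distant roots.
They also found curves of orbits that escape to infinity.
Reinke~\cite{Re} obtained escaping orbits for related methods, and
Grabbel, Srkalovic and Schleicher~\cite{GSS} recently found an attracting
$4$-cycle for the Ehrlich--Aberth method. To our knowledge, all attracting
cycles known for these methods come from such special examples. This leaves
room for the hope that the method converges for a typical polynomial.
Our main result shows that, in large degree, the topologically typical
behavior is the opposite.

\begin{Maintheorem}[Failure of convergence is generic]\label{MT1}
  There is a number $d_0$ such that the following holds for all $d\ge d_0$.
  \begin{enumerate}[\upshape(1)]
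    \item The polynomials $p$ for which $W_p$ has an attracting cycle form an
          open and dense subset of the space of monic polynomials of degree~$d$.
    \item For all $p$ in a dense $G_\delta$ subset of this space, $W_p$ has
          infinitely many attracting cycles.
  \end{enumerate}
\end{Maintheorem}

Thus the polynomials for which the method converges from a dense set of starting
vectors form a nowhere dense set. A local version holds from degree~$4$ on.

\begin{Maintheorem}[Infinitely many attracting cycles]\label{MT2}
  For every $d\ge4$ there is a non-empty open set of monic polynomials of
  degree~$d$ in which the polynomials with infinitely many attracting cycles
  contain a dense $G_\delta$ set.
\end{Maintheorem}

The number $d_0$ comes from a compactness argument, and we have not computed it.
We do not know whether Theorem~\ref{MT1} holds for all $d\ge3$. We also make no
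claim about Lebesgue measure or about the size of the basins, so there is no
conflict with the good record of the method in practice.

The proof lets four coordinates move and keeps the others at roots of~$p$. When
two pairs of the moving coordinates almost collide, they are thrown far out.
They return in the shape of a square, along a curve~$\Gamma$, and the
contraction on the way back outweighs the expansion at the collision. Hence
attracting cycles appear near every polynomial for which $\Gamma$ itself runs
into a double collision in a non-degenerate way. Most of the work consists in
showing that such polynomials are dense.

From~\cite{RSS} we take the invariant subspaces, the multipliers transversal to
them, and the idea of using periodic points at infinity. Infinitely many
coexisting attracting cycles were discovered by Newhouse~\cite{New}, and for
holomorphic maps by Buzzard~\cite{Buz}. Our last step is modeled on the
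rescaling at a homoclinic tangency~\cite{PT}. The idea of balancing a
contraction at one saddle against an expansion at a saddle of different index
comes from the theory of heterodimensional cycles; see~\cite{BD}, and~\cite{Duj}
for related holomorphic constructions.

\subsection*{Structure of this paper}

Section~\ref{Sec:W} describes the invariant objects that we use.
In Section~\ref{Sec:Deg} we study the degenerate polynomials $Z^3(Z-1)$ and
$Z^2(Z-1)$. In Section~\ref{Sec:Chains} we show that every polynomial of large
degree has four roots to which this study applies. Double collisions are
constructed in Section~\ref{Sec:Coll} and turned into attracting cycles in
Section~\ref{Sec:Cycles}.

\subsection*{Notation and conventions}

The space of monic polynomials of degree~$d$ is~$\CP'_d$. We write $W$
for~$W_p$ and $W^{\circ n}$ for its iterates. In formulas for an iteration step,
a prime marks the new value. An \emph{attracting cycle} is a periodic orbit in
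$\C^d\sm\Delta$, of period at least~$2$, whose multipliers all lie in the open
unit disk. Since $W$ commutes with permutations of the coordinates, we follow it
by a permutation whenever this is convenient.

We use the \emph{inclination lemma} \cite[Ch.~2, \S7]{PdM} in the following form.
Let $f$ be locally biholomorphic at a hyperbolic fixed point, and let $\gamma$
be a disk of complementary dimension that meets the local stable manifold
transversally. Then $f^{\circ n}(\gamma)$ contains disks that converge to the
local unstable manifold. The orbits leading to these disks spend all but
boundedly many steps in any given neighborhood of the fixed point. All this is
uniform under small perturbations of $f$ and~$\gamma$, and the disks depend
holomorphically on holomorphic parameters.

\section{The Weierstrass method}\label{Sec:W}

\subsection{Pinned coordinates}

We recall some facts from \cite[\S3]{RSS}. The method is compatible with affine
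changes of the variable. The image of~$W$ lies in the hyperplane~$H$ on which
the sum of the coordinates equals the sum of the roots, and we always work
in~$H$. If $\alpha$ is a root of~$p$, then
\begin{equation}\label{Eq:factor}
  z_j'-\alpha=F_\alpha(\uz)\,(z_j-\alpha),\qquad
  F_\alpha(\uz)=1-\frac{p(z_j)/(z_j-\alpha)}{\prod_{i\ne j}(z_j-z_i)}\,.
\end{equation}
We call $F_\alpha$ the \emph{factor} of~$\alpha$; the index $j$ will be that of
the coordinate at or near~$\alpha$. If $z_j=\alpha$, we say that $z_j$ is
\emph{pinned}. It then stays at~$\alpha$, and the other coordinates follow the
method for $p/(Z-\alpha)$.

Suppose that $p=p_1p_2$ has simple roots and that a coordinate is pinned at each
root of~$p_2$. For such a root, $F_\alpha=1-p_1(\alpha)/q(\alpha)$, where $q$ is
the monic polynomial whose roots are the remaining coordinates. The Jacobi
matrix is block triangular by~\eqref{Eq:factor}, which gives the following.

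\begin{Lemma}[Lifting of cycles]\label{L:lift}
  An attracting cycle of $W_{p_1}$ yields one of~$W_p$ if, for each root
  $\alpha$ of~$p_2$, no coordinate of the cycle equals~$\alpha$ and the product
  of $F_\alpha$ along the cycle has absolute value less than~$1$.
\end{Lemma}

\subsection{Invariant lines}

Let $p$ be a quartic with distinct roots $\alpha_1,\dots,\alpha_4$. Pinning one
coordinate gives an invariant plane~$\Pi_{ijk}$, and pinning two gives an
invariant line~$L_{ij}$. The indices name the roots that are \emph{not} used for
pinning. On~$L_{ij}$, write the moving coordinates as
$\frac12(\alpha_i+\alpha_j)\pm\frac12(\alpha_j-\alpha_i)z$. Then $W$ is Newton's
map $z\mapsto\frac12(z+1/z)$, which is conjugate to squaring.

Let $X_{ij}\in L_{ij}$ be the point $z=\sqrt{-1/3}$. It is fixed if we follow
$W$ by the exchange of the moving coordinates, and its multiplier along $L_{ij}$
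is~$-2$. Every point of $L_{ij}$ with $z\neq\pm1$ has a backward orbit that
converges to~$X_{ij}$. The factor of a further pinned root $\beta$ at~$X_{ij}$ is
\begin{equation}\label{Eq:lambda}
  \lambda_{ij}(\beta)=\Bigl(1+\frac{3(\beta-\alpha_i)(\beta-\alpha_j)}{(\alpha_i-\alpha_j)^2}\Bigr)^{-1}.
\end{equation}

\begin{Lemma}[Contracting factors]\label{L:lune}
  If $\beta\ne\alpha_i,\alpha_j$ and
  $\max(|\beta-\alpha_i|,|\beta-\alpha_j|)\ge|\alpha_i-\alpha_j|$, then
  $|\lambda_{ij}(\beta)|<1$.
\end{Lemma}

\begin{proof}
  We may assume that the two roots are $\pm1$ and that $|\beta+1|\ge2$. For
  $\beta=-1+2e^{i\theta}$ we have $|\lambda_{ij}|^{-2}=1+12(1-\cos\theta)^2$.
  Outside this circle $\lambda_{ij}$ is holomorphic, and it vanishes at~$\infty$.
  Now apply the maximum principle.
\end{proof}

Orbits can leave $L_{ij}$ where a moving coordinate meets a pinned root~$\alpha_k$.
The other moving coordinate then equals $b=\alpha_i+\alpha_j-\alpha_k$; we assume
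that $b$ is not a root. Let $\ell_{ij}^k\subset\Pi_{ijk}$ be the line on which
one coordinate has the constant value
\[ b-\frac{(b-\alpha_i)(b-\alpha_j)}{b-\alpha_k}\,. \]

\begin{Lemma}[Leaving an invariant line]\label{L:blowup}
  Consider holomorphic disks that converge to a neighborhood of this point
  in~$L_{ij}$, and on which the coordinate that tends to the pinned
  root~$\alpha_k$ never equals~$\alpha_k$. Their images contain disks that
  converge to a neighborhood in $\ell_{ij}^k$ of any given point with no
  coordinate equal to~$\alpha_k$.
\end{Lemma}

\begin{proof}
  Parameterize the disks by the moving coordinate $z_1$ near~$\alpha_k$, and let
  $z_3=\alpha_k+\eta(z_1)$ be the almost pinned coordinate. Put
  $\eta_0=\eta(\alpha_k)$ and $z_1=\alpha_k+\eta_0s$. Since $\eta$ is small and
  has no zeros, the Schwarz lemma bounds its logarithmic derivative by
  $C\log(1/|\eta|)$. So $\eta/\eta_0\to1$ locally uniformly in~$s$.
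  By~\eqref{Eq:W},
  \[ z_3'\to\alpha_k-\frac{(\alpha_k-\alpha_i)(\alpha_k-\alpha_j)}{(\alpha_k-b)(1-s)}\qquad(s\ne1). \]
  The coordinate near $b$ is mapped, in the limit, to the constant above, and the
  other pinned coordinate stays at its root.
\end{proof}

\subsection{The square at infinity}\label{SS:square}

Let $p=Z^d$ and let $\uz$ consist of the $d$-th roots of unity. Then
$W(\uz)=(1-1/d)\uz$, and differentiating~\eqref{Eq:W} shows that $(z_j^a)_j$ is
an eigenvector of the derivative with eigenvalue $1-a/d$, for $1\le a\le d$.

For any quartic, write the points of $H$ as
\[ z_j=c+v^{-1}\bigl(i^j+t_2\,i^{2j}+t_3\,i^{3j}\bigr)\qquad(j\bmod4), \]
where $c$ is the mean of the roots. In the coordinates $(v,t_2,t_3)$, the map
$W$ is holomorphic near the origin~$S$. It fixes~$S$, with eigenvalues
$\frac43,\frac23,\frac13$, and the local stable manifold is $\{v=0\}$. We
parameterize the unstable manifold by the meromorphic curve $\Gamma=\Gamma_p$ with
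\[ W(\Gamma(\xi))=\Gamma(\tfrac43\xi),\qquad v(\Gamma(\xi))=\xi+O(\xi^2). \]
It depends holomorphically on~$p$ near $\xi=0$. None of its coordinates is
constant. Finally, $D=\{z_1=z_2,\ z_3=z_4\}\subset H$ denotes the line of
\emph{double collisions}.

\section{Two degenerate polynomials}\label{Sec:Deg}

\subsection{The dynamics of $W_{Z^3(Z-1)}$}

\begin{Lemma}[The square collapses to a triangle]\label{L:ray}
  Let $p=Z^3(Z-1)$ and $\xi>0$. The orbit of $\Gamma(\xi)$ consists of vectors
  $(1+h,\ r+iy,\ -a,\ r-iy)$ with $a,y>0$ and $h,r\ge0$. Along the orbit,
  $a\to0$, $h/a\to0$ and $y/a\to\sqrt3/2$.
\end{Lemma}

\begin{proof}
  On $H$ we have $a=h+2r$. Put $b=1+h$, $m_1=r+a$, $m_2=b-r$, $Q_j=m_j^2+y^2$, and
  \[ A=\frac{a^2(1+a)}{(a+b)Q_1}\,,\qquad B=\frac{b^3}{(a+b)Q_2}\,. \]
  From~\eqref{Eq:W} and the partial fraction expansion of $p/((Z+a)(Z-b))$ we get
  \begin{equation}\label{Eq:real4}
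    \begin{gathered}
      a'=a(1-A),\qquad h'=h(1-B),\\
      2yy'=y^2-r^2+a^2+h(b-a)-aAm_1-hBm_2\,.
    \end{gathered}
  \end{equation}
  We first show that the region
  \[ \mathcal R=\{a>0,\ h\ge0,\ 0\le r\le\tfrac14,\ y\ge m_1/\sqrt3\} \]
  is mapped into itself.

  In $\mathcal R$ we have $A\le a^2/Q_1\le3/4$. Put $\vartheta=h/(3b)\in[0,\frac13)$. Then
  \[ (a+b)Q_2\ge(m_1+m_2)(m_2^2+m_1^2/3)\ge(m_2+m_1/3)^3=b^3(1+\vartheta)^3, \]
  so $B\le(1+\vartheta)^{-3}$. Hence $0<a'<a$ and $0\le h'\le h$.

  With $\nu=y-m_1/\sqrt3\ge0$, equation~\eqref{Eq:real4} gives
  \begin{align*}
    2y\bigl(y'-m_1'/\sqrt3\bigr)
      &=\nu^2+\sqrt3\,aA\nu-hB\nu/\sqrt3+hb\bigl(1-\vartheta-B(1+\vartheta)\bigr)\\
      &\ge hb\bigl(1-\tfrac54\vartheta-(1+\vartheta)^{-2}\bigr).
  \end{align*}
  Here we used $\nu^2-h\nu/\sqrt3\ge-h^2/12$. The last bracket is concave
  in~$\vartheta$, with values $0$ at~$0$ and $1/48$ at~$1/3$. So $y'\ge m_1'/\sqrt3$.

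  Since $b\ge a$, $m_1\ge a$ and $0<m_2\le b$, we have $Q_2/Q_1\le b^2/a^2$. Therefore
  \[ 2r-2r'=aA-hB\le\frac{a^2\bigl(a(1+a)-hb\bigr)}{(a+b)Q_1}=\frac{2ra^2}{Q_1}\le2r, \]
  and $r'\ge0$.

  Finally let $e=\frac12-2r\ge0$. Then $b-a=\frac12+e$ and $Q_2-Q_1=2e(a+b)$, and
  \[ Q_2e'=\tfrac12(\tfrac12+e)^2-e\Bigl(a^2+b^2-Q_2-\frac{2a^3(1+a)}{Q_1}\Bigr). \]
  The large bracket is at most
  \[ 2a^2+2r(a+b)-(Q_1+2a^4/Q_1)\le\tfrac12+a-(2\sqrt2-2)a^2<1. \]
  As $\frac12(\frac12+e)^2\ge e$, we obtain $e'\ge0$. So $\mathcal R$ is invariant.

  For large real $u$, the vectors $\frac14+u(1,i,-1,-i)$ lie in~$\mathcal R$. By
  the inclination lemma at~$S$, so does $\Gamma(\xi)$ for small $\xi>0$, and hence
  for all $\xi>0$.

  Now consider an orbit in~$\mathcal R$. By~\eqref{Eq:real4},
  $y'\le y/2+\sqrt3(a+1)/2$, so $y$ is bounded. Then $A\ge Ca^2$ for some $C>0$,
  which forces $a\to0$. It follows that $B=1/(1+y^2)+O(a)$, and
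  \eqref{Eq:real4} gives $y'\le\frac12(1+a)y+O(a)$. So $y\to0$. The ratio $y/a$
  stays bounded, because $a'/a\ge\max(\frac14,1-a^2/y^2)$. Moreover $B\to1$, so
  $h/a\to0$.

  The three small coordinates thus form triangles whose shapes stay in a compact
  set of non-collinear shapes, and their iteration is asymptotic to that
  for~$Z^3$. Under $W_{Z^3}$, all non-collinear shapes converge to an equilateral
  one, which is an attracting fixed point (\cite[\S3.2]{RSS}; see
  also~\cite{Yam}). Hence $y/a\to\sqrt3/2$.
\end{proof}

\subsection{The dynamics of $W_{Z^2(Z-1)}$}

Let $p=Z^2(Z-1)$. Write the points of $H$ as $(x,\ r+iy,\ r-iy)$ with
$x,y\in\C$ and $r=(1-x)/2$. With $m=(1-3x)/2$, the map is
\begin{equation}\label{Eq:cubic}
  x'=x+\frac{x^2(1-x)}{m^2+y^2}\,,\qquad y'=\frac y2-\frac K{2y}\,,\qquad
  K=r^2+x(1-x)+m(x'-x).
\end{equation}
On the invariant line $x=0$ we have $K=1/4$, and $y_0=1/\sqrt{12}$ is mapped
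to~$-y_0$. Fix a small closed disk $U$ centered at~$y_0$. A
\emph{horizontal disk} is the graph $x=\chi(y)$ of a holomorphic function on~$U$.

\begin{Lemma}[Forward orbits]\label{L:forward}
  Let $\gamma$ be a holomorphic curve that is real for real parameters, and
  suppose that $y$ has an isolated zero at a real parameter where $-1<x<0$. For
  every $\rho>0$, an iterate of $W$ maps some part of~$\gamma$, without meeting
  $\Delta$, onto a horizontal disk on which $0<|x|<\rho$ and $|\arg(-x)|<5^\circ$.
\end{Lemma}

\begin{proof}
  For real $x<0$ and real $y$ we have $m^2>|x|(1-x)$, so $x<x'<0$. The function
  $K$ decreases with~$y^2$ and equals $r^2(1-r)/m$ at $y=0$. Thus
  \begin{equation}\label{Eq:K}
    K>0\ \text{ if $-1<x<0$ and $y=0$},\qquad K\le0\ \text{ if $x\le-1$}.
  \end{equation}
  Along an infinite real orbit with $x<0$, the quantity $K$ is bounded, so $y$
  returns to a bounded set infinitely often. This forces $x\to0$ and
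  $K\to1/4$. Consequently $y$ changes sign along the orbit.

  Call an isolated real zero $\xi_0$ of $y$ on an iterate of $\gamma$ a
  \emph{collision}, and let $x_0\in(-1,0)$ be the value of $x$ there. As $\xi$
  decreases to~$\xi_0$, the $y$-coordinates $y_n(\xi)$ of all later iterates tend
  to infinity, with a sign that does not depend on~$n$. Some $y_n$ must therefore
  vanish on any given interval $(\xi_0,\xi_1]$: otherwise there would be a real
  orbit without sign change. The least such $n$ gives a new collision. If $\xi_1$
  is close to~$\xi_0$, the value of $x$ there is at least
  $x_0+\frac12x_0^2(1-x_0)/m^2$, where $m$ is taken at~$x_0$. Hence there are
  collisions with $|x_0|$ arbitrarily small.

  In the coordinates $x$ and $w=1/y$ we have $x'=x+O(x^2w^2)$ and
  $w'=2w+O(w^3)$. The image of such a collision is a point with $w=0$ and
  $x=x_0+O(x_0^2)$, on a curve along which $w$ is not constant. On the line
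  $x=0$, choose a backward orbit of $y_0$ that tends to $w=0$, and pull $U$ back
  along it. The part of the curve over a small one of these preimages is mapped
  to a disk that is close to the piece $U$ of the line. After a slight adjustment
  of its domain, this is a horizontal disk with $x=x_0+O(x_0^2)$.
\end{proof}

\begin{Lemma}[Backward orbits]\label{L:backward}
  For every $\rho>0$, the vector $(0,\frac12,\frac12)$ has a finite backward
  orbit that ends at a point with $y$ in the interior of~$U$, $0<|x|<\rho$ and
  $|\arg x|<5^\circ$. The map $W$ is locally biholomorphic at all the preimages.
  The first few of them have $x=0$ and real~$y$, and the others have no zero
  coordinate.
\end{Lemma}

\begin{proof}
  Let $\Omega$ be the set of points that have a backward orbit ending in the
  given region, with $W$ locally biholomorphic at all preimages and no zero
  coordinates in them. This set is open.

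  Fix a real point $(x',y')$ with $0<x'\le1/3$. The real points with $0<x<x'$ and
  $y>0$ that are mapped to the given value $x'$ form the curve
  $y^2=x^2(1-x)/(x'-x)-m^2$. On it, $x$ is an increasing function of
  $y\in(0,\infty)$. Also $K>0$ and $dK/dx=-\frac32(x'-x)<0$ there. So
  $y/2-K/(2y)$ increases from $-\infty$ to $\infty$ with positive derivative.
  Since $\partial x'/\partial x>0$, the point $(x',-|y'|)$ has a preimage with
  $0<x<x'$ and $y>0$ at which $W$ is locally biholomorphic. This preimage
  satisfies $y=\sqrt{y'^2+K}-|y'|$. If we repeat the construction, $y$ stays
  bounded, so $x\to0$, $K\to1/4$ and $y\to y_0$. In particular, $\Omega$ contains
  $O=(\frac13,\frac13,\frac13)$.

  Let $\underline v$ have distinct entries with sum zero. Then
  \[ W(O+\eps\underline v)=C(\underline v)\,\eps^{-2}
       \bigl((v_2-v_3,\ v_3-v_1,\ v_1-v_2)+O(\eps)\bigr),\qquad C(\underline v)\ne0. \]
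  The linear map in this formula is invertible on the plane $v_1+v_2+v_3=0$. So
  $\Omega$ contains all finite points near any point at infinity of $H$ that has
  no zero coordinate, and the preimages used are regular points of~$W$.

  At infinity, $W$ sends $(1:z:-1-z)$ to a point with second coordinate
  $z(z^2-z-1)/((z-1)(2z+1))$. For $z=(1+\sqrt5)/2$ the image is $(1:0:-1)$, the
  zero is simple, and the other coordinates are finite and non-zero. So $W$ is
  locally biholomorphic at this point of~$\BP^2$, and $\Omega$ contains all finite
  points near $(1:0:-1)$. Up to a permutation, these include the points with
  $x=0$ and large real~$y$. Finally, $(0,\frac12,\frac12)$ has a real backward
  orbit on $x=0$ that tends to infinity, and $W$ is locally biholomorphic along it.
\end{proof}

\section{Chains of roots}\label{Sec:Chains}

\subsection{Existence of chains}

Four distinct points $\alpha_1,\dots,\alpha_4$ form a \emph{$\delta$-chain} if
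\[ \eps_1=\frac{\alpha_2-\alpha_1}{\alpha_3-\alpha_1}\quad\text{and}\quad
   \eps_2=\frac{\alpha_3-\alpha_1}{\alpha_4-\alpha_1} \]
satisfy $|\eps_1|,|\eps_2|<\delta$, $|\arg\eps_1|<65^\circ$ and $|\arg\eps_2|<\delta$.

\begin{Lemma}[Large sets contain chains]\label{L:ramsey}
  For every $\delta>0$ there is $d_0$ such that every finite set of at least
  $d_0$ points in $\C$ contains a $\delta$-chain with $|\lambda_{12}(\beta)|<1$
  for all points $\beta\ne\alpha_1,\alpha_2$ of the set.
\end{Lemma}

\begin{proof}
  Fix $\eta$ much smaller than $\delta$ and $1$, and $N$ much larger than $1/\eta$.
  A set of diameter $r$ can be covered by $C(\eta)$ sets of diameter at most
  $\eta r/2$. Applying the pigeonhole principle $N$ times, we find, for large
  $d_0$, points $x,y_1,\dots,y_N$ of the set whose distances $r_i=|y_i-x|$ satisfy
  $0<r_i\le\eta r_{i+1}$.

  Take a spanning tree of the set with minimal total length. Exchanging one edge
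  for another shows three standard facts. No edge on the path between two points
  is longer than their distance. Edges at a common vertex form an angle of at
  least $60^\circ$. For each edge, every other point is at least the length of
  the edge away from one of its ends.

  Let $x_i$ be the first vertex at distance at least $r_i$ from $x$ on the path
  from $x$ to~$y_i$. Then $|x_i-x|\le2r_i$. There are $i<j<k$ such that the
  directions from $x$ to $x_i$, $x_j$, $x_k$ differ by less than~$\eta$.

  Some edge of the path from $x$ to $x_i$, suitably oriented, makes an angle of
  at most $60^\circ$ with $x_i-x$. Otherwise all its edges would be less than
  $30^\circ$ away from the perpendicular line. By the second fact, the path would
  then always run in the same direction along that line, and the sum of its edges
  could not be $x_i-x$.

  Let $\alpha_1,\alpha_2$ be the ends of this edge, and put $\alpha_3=x_j$ and
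  $\alpha_4=x_k$. This is a $\delta$-chain. The third fact and Lemma~\ref{L:lune}
  give the remaining claim.
\end{proof}

\subsection{Cubics with two close roots}

In a chain, each of the triples $(\alpha_1,\alpha_2,\alpha_3)$,
$(\alpha_1,\alpha_2,\alpha_4)$ and $(\alpha_2,\alpha_3,\alpha_4)$ is affinely
equivalent to $(0,\eps,1)$, with $\eps$ small and $|\arg\eps|<70^\circ$. For such
a cubic we again write points as $(x,r+iy,r-iy)$, with $r$ determined by~$H$, and
we follow $W$ by $y\mapsto-y$. Each of the invariant lines $x=0$ and $x=\eps$
then contains a fixed point with $y$ near~$y_0$.

\begin{Lemma}[The two almost neutral fixed points]\label{L:petal}
  There is $\rho>0$ with the following properties.
  \begin{enumerate}[\upshape(1)]
    \item Let $\eps$ be small. Every horizontal disk with $0<|x|<\rho$ and
      $|\arg(-x)|<10^\circ$ has an iterate that meets the local stable manifold of
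      the fixed point on $x=0$ transversally, at a point with $x\ne0$. This
      remains true if there is a sufficiently large fourth root, and a fourth
      coordinate sufficiently close to it.
    \item Fix a compact set of points with $y\in U$, $0<|x|<\rho$ and
      $|\arg x|<10^\circ$. For small~$\eps$, each of them has a backward orbit that
      converges to the fixed point on $x=\eps$. Along it, $W$ is locally
      biholomorphic and $0<|x-\eps|\le|x|$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $M$ be large. For $y\in U$ and $|x|,|\eps|\le3/M$ we have
  \[ x'=x+c\,x(x-\eps),\qquad y'-y_0=-2(y-y_0)+O\bigl(|y-y_0|^2+1/M\bigr), \]
  where $c=(1-x)/((x-r)^2+y^2)$ is close to~$3$. The first equation is equivalent to
  \begin{equation}\label{Eq:mult}
    \frac{x'}{x'-\eps}=\frac{x}{x-\eps}\Bigl(1-\frac{c\eps}{1+cx}\Bigr).
  \end{equation}
  As $3\cos70^\circ>1$, the last factor has absolute value between $1/2$ and
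  $1-|\eps|/2$.

  (1) The set $\{|x-\eps|\ge(1+M|\eps|)|x|\}$ lies in $\{|x|\le1/M\}$. It contains
  the given values of $x$ if $\rho<\cos80^\circ/M$. By~\eqref{Eq:mult} and
  Rouch\'e's theorem, the image of a horizontal disk with values in this set
  contains another such disk. By~\eqref{Eq:mult} again, these disks converge to
  the line $x=0$ and never meet it. The claim follows.

  A fourth coordinate $\alpha+\eta$, with $\alpha$ a large root and $\eta$ small,
  changes $c$ and $y'$ only slightly. It satisfies $|\eta'|\le|\eta|/2$ by
  \eqref{Eq:factor}. So the same proof applies.

  (2) For small $\eps$ the given points lie in
  $\{y\in U,\ |x|\ge(1+M|\eps|)|x-\eps|\}$. The local inverse of $W$ near
  $(0,y_0)$ maps this set into itself, by~\eqref{Eq:mult}. Under its iterates
  $(x-\eps)/x$ tends to zero without vanishing, and $y$ converges to the fixed point.
\end{proof}

\subsection{Connecting orbits}

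Let the roots of a quartic form a $\delta$-chain with small~$\delta$.
By~\eqref{Eq:lambda}, both factors at $X_{12}$ and both factors at $X_{23}$ lie
in the punctured unit disk. So these two points are saddles with two-dimensional
stable manifolds. At $X_{24}$ we have
\[ |\lambda_{24}(\alpha_1)|<1<|\lambda_{24}(\alpha_3)|. \]
Its local stable manifold is a curve in~$\Pi_{124}$, and its local unstable
manifold is an open subset of~$\Pi_{234}$. We say that a curve \emph{crosses} a
stable manifold if some iterate of a piece of it meets the local stable manifold
transversally.

\begin{Proposition}[Connections]\label{P:conn}
  There is $\delta>0$ such that the following holds for every $\delta$-chain.
  \begin{enumerate}[\upshape(1)]
    \item The curve $\Gamma$ crosses the stable manifold of~$X_{23}$.
    \item Within $\Pi_{123}$, the line $\ell_{23}^1$ crosses the stable manifold of~$X_{12}$.
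    \item Within $\Pi_{123}$, the line $\ell_{12}^3$ crosses the stable manifold of~$X_{23}$.
    \item Within $\Pi_{124}$, the line $\ell_{12}^4$ crosses the stable manifold of~$X_{24}$.
    \item The point of $D\cap\Pi_{234}$ has a backward orbit in $\Pi_{234}$ that
      converges to~$X_{24}$. At all preimages, $W\colon H\to H$ is locally
      biholomorphic.
  \end{enumerate}
  In \textup{(1)}, \textup{(3)} and \textup{(4)}, the coordinate that converges to
  $\alpha_1$ never equals~$\alpha_1$. In \textup{(2)} and \textup{(5)}, the
  coordinate that converges to $\alpha_3$ never equals~$\alpha_3$.
\end{Proposition}

\begin{proof}
  It suffices to prove the claims along a subsequence of any given sequence of
  $\delta$-chains with $\delta\to0$.

  (3) and (4). After normalizing the relevant triple to $(0,\eps,1)$, the line
  converges to the line $x=-1/2$ for $Z^2(Z-1)$. Lemma~\ref{L:forward} gives a
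  horizontal disk. It persists for small~$\eps$, and Lemma~\ref{L:petal}\,(1) applies.

  (2) Normalize $(\alpha_1,\alpha_2,\alpha_3)$ to $(0,\eps,1)$. Write the
  coordinates as $\frac12(\eps-\eta\pm\eps z)$ and $1+\eta$. Then $\ell_{23}^1$ is
  given by $\eta=\eps^2/(1+\eps)$. For $z$ near $\sqrt{-1/3}$ and $\eta=O(\eps^2)$,
  \[ z'=\tfrac12(z+1/z)+O(\eps),\qquad
     \eta'=\eta\,\bigl(\eta+\tfrac14\eps^2(1-z^2)+O(\eps^3)\bigr). \]
  As in Lemma~\ref{L:petal}, the iterates of the line contain graphs over a fixed
  $z$-disk that converge to~$L_{12}$. The bracket is close to $\frac43\eps^2$ in
  the first step and to $\frac13\eps^2$ afterwards, so $\eta$ never vanishes.

  (1) Normalize the roots to $0,\ \eps\eps_1,\ \eps,\ 1$. With $\omega=e^{2\pi i/3}$,
  write the coordinates as $1+ug$ and $c+u(\omega^j+t\omega^{2j})$ for $j=0,1,2$,
  where $c$ is determined by~$H$. Put $e=\eps/u$. In the variables $(u,t,g,e)$,
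  with parameter~$\eps_1$, the map $W$ is holomorphic near the origin. The origin
  is fixed, with eigenvalues $\frac23,\frac12,0,\frac32$; see Section~\ref{SS:square}.

  The local stable manifold is $\{e=0\}$, and on it $W$ is the map for $Z^3(Z-1)$.
  The set $\{u=g=0\}$ is invariant. On it, $W$ is the map for the cubic with roots
  $0,\eps_1,1$, acting on the three small coordinates divided by~$\eps$. This set
  contains the unstable curve. For $\eps_1=0$, we parameterize that curve by
  $\Gamma_3(s)$, where $W(\Gamma_3(s))=\Gamma_3(\frac32s)$ and $e=s+O(s^2)$.

  By Lemma~\ref{L:ray}, the orbit of $\Gamma_{Z^3(Z-1)}(\xi)$ converges to the
  origin for all $\xi$ in a neighborhood of $(0,\infty)$. If $u_n$ is its
  $u$-coordinate after $n$ steps, then $\kappa(\xi)=\lim(3/2)^nu_n$ is holomorphic
  there. It is negative for $\xi>0$ and satisfies
  $\kappa(\frac43\xi)=\frac23\kappa(\xi)$. So it maps $(0,\infty)$ onto $(-\infty,0)$.

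  Along our sequence of chains, choose $n$ with $1\le(3/2)^n|\eps|<3/2$. Since
  $\arg\eps\to0$, we may assume that $(3/2)^n\eps\to c_0>0$. Then
  \[ W^{\circ n}(\Gamma(\xi))\to\Gamma_3\bigl(c_0/\kappa(\xi)\bigr) \]
  locally uniformly where $c_0/\kappa(\xi)$ is small. Indeed, each step near the
  origin multiplies $e$ by $\frac32(1+O(\|(u,t,g,e)\|))$, and the product of the
  error terms converges because the orbit is exponentially close to the origin
  away from its two ends. By iterating further, every piece of $\Gamma_3$ near the
  negative real axis whose past avoids $\Delta$ is a limit of pieces of~$\Gamma$.

  For small $s<0$, the point $\Gamma_3(s)$ is real in the coordinates
  of~\eqref{Eq:cubic}, with $x<0$ and $y\ne0$. As $y$ changes sign along real
  orbits, there is a first negative $s$ with $y=0$. At its predecessor
  $K=y^2>0$, so $-1<x<0$ by~\eqref{Eq:K}. Now Lemma~\ref{L:forward} gives a
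  horizontal disk in~$\Gamma_3$, hence one in~$\Gamma$. On the scale~$\eps$, the
  fourth root tends to infinity and the distance $g/e$ of the fourth coordinate
  from it tends to zero. So Lemma~\ref{L:petal}\,(1) applies.

  (5) Normalize $(\alpha_2,\alpha_3,\alpha_4)$ to $(0,\eps,1)$, so that
  $\alpha_1=o(\eps)$. The point in question has $x=\alpha_1$ and $y=0$. The backward
  orbit from Lemma~\ref{L:backward} persists, and Lemma~\ref{L:petal}\,(2) continues
  it to~$X_{24}$. It remains to show that $F_{\alpha_1}$ is finite and non-zero at
  all preimages. With $\Theta=\alpha_1(\alpha_1-\eps)$, we have
  \[ F_{\alpha_1}=1-\frac{\tilde c\,\Theta}{x-\alpha_1}\,,\qquad
     \tilde c=\frac{1-\alpha_1}{(\alpha_1-r)^2+y^2}\,. \]
  At the $j$-th of the first few preimages, $\tilde c$ tends to a number $c_j>0$,
  and the recursion for $x$ gives $x-\alpha_1=-(c_1+\dots+c_j+o(1))\Theta$. So
  $F_{\alpha_1}\to1+c_j/(c_1+\dots+c_j)$. At the other points from
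  Lemma~\ref{L:backward}, no coordinate is close to~$\alpha_1$, and
  $F_{\alpha_1}\to1$. On the rest of the orbit $|x|\ge|\eps|/2$, so again
  $F_{\alpha_1}$ is uniformly close to~$1$.
\end{proof}

\section{Double collisions}\label{Sec:Coll}

Fix $\delta$ as in Proposition~\ref{P:conn}. A polynomial of degree $d\ge4$ with
simple roots is \emph{admissible} if four of its roots form a $\delta$-chain
$\alpha_1,\dots,\alpha_4$ and $|\lambda_{12}(\beta)|<1$ for all other
roots~$\beta$. This is an open condition. The objects $W$, $H$, $\Gamma$ and $D$
continue to refer to the quartic with roots $\alpha_1,\dots,\alpha_4$. We vary
this quartic through the parameter $\tau=\alpha_4$.

We say that $\Gamma$ has a \emph{transversal double collision} at $\xi_0$ if the
following three conditions hold.
\begin{itemize}
  \item The points $\Gamma((3/4)^j\xi_0)$ with $j\ge1$ are finite and avoid~$\Delta$.
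  \item Up to a permutation, $\Gamma(\xi_0)=(a,a,b,b)$, where $a\ne b$ and neither is a root.
  \item The map $(\xi,\tau)\mapsto(z_1-z_2,\ z_3-z_4)$ has invertible derivative there.
\end{itemize}

\begin{Proposition}[Double collisions are dense]\label{P:hit}
  Every admissible polynomial can be approximated by polynomials for which
  $\Gamma$ has a transversal double collision at some~$\xi_0$, and for which
  \begin{equation}\label{Eq:prod}
    \Bigl|\prod_{j\ge0}F_\beta\bigl(\Gamma((3/4)^j\xi_0)\bigr)\Bigr|<1
  \end{equation}
  for each of the other roots~$\beta$, with all factors finite.
\end{Proposition}

\begin{proof}
  We let $\Gamma$ follow the route
  \[ \Gamma\to X_{23}\to\ell_{23}^1\to X_{12}\to\ell_{12}^3\to X_{23}\to\ell_{23}^1
     \to X_{12}\to\ell_{12}^4\to X_{24}\to D. \]
  It consists of the orbits from Proposition~\ref{P:conn} and of three backward
  orbits on $L_{23}$ and~$L_{12}$. The latter start at the points used in
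  Lemma~\ref{L:blowup} and converge to $X_{23}$ or~$X_{12}$. The first visit to
  $X_{12}$ will provide~\eqref{Eq:prod}. The second visit, together with the visit
  to~$X_{24}$, will produce the collision. We write $\eta_k$ for the difference
  between $\alpha_k$ and the coordinate that is almost pinned there.

  \emph{Step 1: a generic choice of roots.}
  The route depends holomorphically on the roots. After an arbitrarily small
  perturbation, we may assume the following.
  \begin{enumerate}[(a)]
    \item On the three backward orbits, no moving coordinate equals a root, apart
      from the prescribed coincidence at the starting point.
    \item The factor $F_{\alpha_4}$ is finite and non-zero on the orbits (2)
      and~(3), and so is $F_{\alpha_3}$ on the orbit~(4).
    \item No other root $\beta$ is a coordinate of a point of the route or of one
      of the saddles.
    \item On $\Gamma$, the function $\eta_4$ has no zeros in a fixed punctured
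      neighborhood of the crossing point from~(1), for all nearby roots.
  \end{enumerate}
  Indeed, (a) excludes countably many proper algebraic sets. In (b) and (c) the
  orbits do not depend on the root concerned, so only countably many values of
  that root are excluded. For~(d), note that $\eta_4$ does not vanish identically
  on~$\Gamma$, so its order of vanishing at the crossing point is locally constant
  for generic roots.

  By~(a), the factors of the pinned roots on the three backward orbits are finite
  and non-zero, except for that of the root which is hit at the starting point.
  Only finitely many points of the route lie outside given neighborhoods of $S$
  and the saddles. So all these properties hold uniformly for $\tau$ in a small
  disk $T$ about its current value~$\tau_0$.

  \emph{Step 2: following the route.}
  At each of the first four saddles, apply the inclination lemma, continue along
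  the invariant line, and then apply Lemma~\ref{L:blowup}. Let $n_1,\dots,n_4$ be
  the numbers of steps spent near these saddles. Whenever all $n_i$ are large, we
  obtain disks in~$\Gamma$, holomorphic in $\tau\in T$, whose orbits follow the
  route. As all $n_i\to\infty$, their images converge to a piece of $\ell_{12}^4$
  around the crossing point from~(4).

  We have to check the non-vanishing required by Lemma~\ref{L:blowup}. For $\eta_1$
  and $\eta_3$, it follows from the last two sentences of Proposition~\ref{P:conn},
  since the later factors are non-zero. The function $\eta_4$ starts without zeros
  by~(d), because orbits that leave $X_{23}$ do not start at the crossing point.
  Its factors are then non-zero by (a) and~(b).

  Take $n_1=n_3=n_4=n$ and $n_2=Nn$, with $N$ to be chosen below. Near $X_{24}$ we
  use coordinates $(y,\eta_1,\eta_3)$, where $y$ is a coordinate on~$L_{24}$. After
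  a fixed number of further steps, our disks $C_n$ converge to a disk in
  $\{\eta_3=0\}$. This disk meets the local stable curve transversally, at a point
  with $\eta_1\ne0$.

  Since the second passage through~$\ell_{23}^1$, the coordinate $\eta_3$ has been
  multiplied by $n+O(1)$ factors. They are bounded away from $0$ and~$\infty$, and
  all but boundedly many are as close as we like to
  $\lambda=\lambda_{12}(\alpha_3)$. Hence $\eta_3$ has no zeros on~$C_n$, and
  \begin{equation}\label{Eq:in}
    \log|\eta_3|=n\log|\lambda|+o(n)\qquad\text{on } C_n,
  \end{equation}
  uniformly in~$\tau$.

  \emph{Step 3: hitting $D$.}
  The line $D$ is transversal to~$\Pi_{234}$. Pull it back along the orbit~(5), and
  apply the inclination lemma to the local inverse of $W$ at~$X_{24}$. We obtain
  curves $D_m\subset W^{\circ(-m)}(D)$ that converge to the local stable curve.
  They are graphs over~$\eta_1$, and $\eta_3$ has no zeros on them. With
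  $\mu(\tau)=\lambda_{24}(\alpha_3)$, we get as before
  \begin{equation}\label{Eq:out}
    \log|\eta_3|=-m\log|\mu(\tau)|+o(m)\qquad\text{on } D_m.
  \end{equation}

  The projections of $C_n$ and $D_m$ to the $(y,\eta_1)$-plane meet transversally
  in one point. Let $\phi(\tau)$ be the value of $\eta_3$ on $C_n$ over this point,
  divided by the value on~$D_m$. Then $\phi$ is holomorphic without zeros, and
  $C_n$ meets $D_m$ exactly when $\phi=1$.

  Choose $m$ so that $|\lambda^n\mu(\tau_0)^m|$ stays bounded away from $0$
  and~$\infty$. The number $\lambda$ does not depend on~$\tau$. So
  \eqref{Eq:in} and~\eqref{Eq:out} show that, for suitable branches of the logarithm,
  \[ \tfrac1m\log\phi(\tau)\to\log\bigl(\mu(\tau)/\mu(\tau_0)\bigr) \]
  locally uniformly on~$T$. By~\eqref{Eq:lambda}, the limit has a simple zero
  at~$\tau_0$. So for large $n$ the function $\phi$ takes the value~$1$, with
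  non-zero derivative, at a parameter that tends to~$\tau_0$.

  At this parameter, the surface swept out by $C_n$ meets $D_m$ transversally. As
  $W^{\circ m}$ is locally biholomorphic along~$D_m$, we obtain the third condition
  for a transversal double collision. One colliding pair is near
  $(\alpha_2+\alpha_4)/2$. The other is at $\alpha_1+\eta_1$, with $\eta_1$ small
  and non-zero. So the second condition holds, and the first holds by construction.

  \emph{Step 4: the other roots.}
  Near $S$ we have $F_\beta=1+O(v^4)$, so the product in~\eqref{Eq:prod} converges.
  By~(c), the factors along the rest of the orbit are uniformly bounded. There are
  $O(n)$ of them outside the first visit to~$X_{12}$, with a constant independent
  of~$N$. During that visit, all but boundedly many satisfy $|F_\beta|\le\theta$
  for a fixed $\theta<1$, by admissibility. So the product is
  $O(C^n\theta^{Nn})$. Choose $N$ with $C\theta^N<1$, and then $n$ large.
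\end{proof}

\section{Attracting cycles}\label{Sec:Cycles}

\subsection{Critical points of the return map}

The line $\Lambda=\{(1:t:-1:-t)\}$ at infinity is invariant and contains $S$ at
$t=i$. Indeed, for $p=Z^4$,
\[ W(1,t,-1,-t)=s(t)\,\bigl(1,f(t),-1,-f(t)\bigr), \]
where
\[ s(t)=\frac{1-2t^2}{2(1-t^2)}\,,\qquad f(t)=\frac t2+\frac{3t}{2(1-2t^2)}\,. \]
The map $f$ preserves the upper and lower half-planes and fixes $\pm i$. By the
Schwarz lemma, these two points attract all non-real points. Since
$s(\pm i)=3/4$, the product
\[ k(t)=\prod_{n\ge0}\tfrac43\,s(f^{\circ n}(t)) \]
is an even holomorphic function without zeros on $\C\sm\R$. It satisfies
$k=\frac43s\cdot(k\circ f)$. In this subsection, primes denote derivatives.

\begin{Lemma}[Existence of critical points]\label{L:crit}
  For every non-zero rational function~$A$, the function $Ak$ has infinitely many
  critical points in $\C\sm\R$.
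\end{Lemma}

\begin{proof}
  Suppose that there are no critical points near $t=1$. On the real line $f$ is
  increasing, with poles at $\pm1/\sqrt2$. Let $\varphi_0$ be the inverse branch
  that fixes~$0$; it has $\varphi_0'(0)=1/2$. Let $\varphi_1(t)$ be the solution of
  $f(\varphi_1(t))=-t$ in $(1/\sqrt2,\infty)$; it fixes $1$, with
  $\varphi_1'(1)=-1/5$. Both maps extend holomorphically to a neighborhood of~$\R$.
  Both are contractions on $[0,\infty)$, because $f'\ge4/3$ on the image of this
  half-line. So the limits
  \[ \theta_0=\lim2^n\varphi_0^{\circ n},\qquad
     \theta_1=\lim(-5)^j(\varphi_1^{\circ j}-1) \]
  exist near $0$ and near~$1$. They are real on~$\R$, with non-zero derivatives,
  and $\theta_1(0)\ne0$.

  Let $\psi=k'/k$. We have $k\circ\varphi_l=\frac43(s\circ\varphi_l)\,k$ for
  $l=0,1$, and $s$ has a simple pole at~$1$. Hence
  \begin{equation}\label{Eq:pole}
    \bigl(\log(k\circ\varphi_1^{\circ j})\bigr)'=\psi-j\,\theta_1'/\theta_1+O(1)
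  \end{equation}
  near~$0$, and also locally on a punctured neighborhood of~$1$. Likewise,
  $(\log(k\circ\varphi_0^{\circ n}))'$ converges to $\psi+h$ on a small disk $V$
  about~$1$, where $h$ is holomorphic on all of~$V$.

  For large $j$ and~$n$, the functions
  $(Ak)\circ\varphi_1^{\circ j}\circ(\pm\varphi_0^{\circ n})$ have no critical
  points in $V\sm\R$. Let $j,n\to\infty$ so that $j2^{-n}$ converges, and choose
  the sign freely. By~\eqref{Eq:pole}, their logarithmic derivatives can be made to
  converge to $\psi+h+c\,\theta_0'$, for any prescribed real $c\ne0$.

  By Hurwitz's theorem, $(\psi+h)/\theta_0'$ is therefore constant or omits all
  real values on each half of $V\sm\R$. In either case its imaginary part does not
  change sign on either half. This implies $\psi(t)=O(1/|\Im t|)$ near~$1$.

  Now fix a non-real $t$ near~$1$. The points $\varphi_1^{\circ j}(t)$ tend to $1$
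  non-tangentially, so the left side of~\eqref{Eq:pole} at $t$ stays bounded. The
  right side does not, which is a contradiction.
\end{proof}

\subsection{From collisions to cycles}

\begin{Proposition}[Creation of attracting cycles]\label{P:sink}
  Suppose that $\Gamma$ has a transversal double collision at~$\xi_0$. Then there
  is a sequence of parameters converging to the given one for which the quartic
  has an attracting cycle, and the size of these cycles tends to infinity. If
  $\beta$ is not a coordinate of any $\Gamma((3/4)^j\xi_0)$, then the product of
  $F_\beta$ along the cycles converges to the product in~\eqref{Eq:prod}.
\end{Proposition}

\begin{proof}
  Shift the parameter so that the collision occurs at $\tau=0$. Near~$S$, choose
  coordinates $(\xi,y)$ with $y=(y_2,y_3)$, such that $\Gamma=\{y=0\}$ with its
  parameter~$\xi$, the plane at infinity is $\{\xi=0\}$, and
  $\Lambda=\{\xi=y_2=0\}$. The invariance of these sets gives
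  \begin{align*}
    \xi'&=\tfrac43\xi\,(1+O(|y|)),\\
    y_2'&=(\tfrac23+o(1))\,y_2+O(\xi y_3),\\
    y_3'&=(\tfrac13+o(1))\,y_3+o(1)\,y_2,
  \end{align*}
  where $o(1)$ is small in a small neighborhood of~$S$. For a suitable
  constant~$C$, each step in such a neighborhood therefore multiplies
  \begin{equation}\label{Eq:norm}
    |y_2|+C|\xi y_3|
  \end{equation}
  by at most~$0.7$. Replacing $\xi_0$ by a predecessor, we may assume that
  $(\xi_0,0)$ lies well inside this neighborhood and reaches the collision after a
  fixed number of steps.

  Start at $(\xi_0+\tau\sigma,\ y)$ with $|y|\le c|\tau|$, where $c$ is small. If
  $y=o(\tau)$, then at the time of the collision $(z_1-z_2)/\tau$ and
  $(z_3-z_4)/\tau$ converge, as $\tau\to0$, to two linearly independent affine
  functions of~$\sigma$. By~\eqref{Eq:W}, the next point is, up to a permutation,
  \begin{equation}\label{Eq:jump}
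    \tau^{-1}\tilde A\,(1,\tilde t,-1,-\tilde t)+O(1),
  \end{equation}
  where $\tilde A\to A$ and $\tilde t\to t$, and where $1/A$ and $1/(At)$ are
  non-zero multiples of those two functions. So $t$ is a M\"obius function
  of~$\sigma$, and $A$ is a rational function of~$t$. By Lemma~\ref{L:crit},
  \[ \Phi(\sigma)=\frac1{A\,k(t)} \]
  has an isolated critical point $\sigma_0$ at which $t$ is not real and $\Phi$ is
  finite and non-zero. After a permutation we may assume $\Im t>0$. We restrict
  $\sigma$ to a small disk about~$\sigma_0$. For general $|y|\le c|\tau|$,
  formula~\eqref{Eq:jump} still holds, with $\tilde A$ and $\tilde t$ changed by~$O(c)$.

  The point~\eqref{Eq:jump} is at distance $O(\tau)$ from $\Lambda$ in projective
  space. After a fixed number of steps it is near~$S$, and \eqref{Eq:norm} is
  then~$O(\tau)$. Put
  \[ \tau=\varrho\,(3/4)^n\,\xi_0/\Phi(\sigma_0), \]
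  with $\varrho$ near~$1$, and follow the point~\eqref{Eq:jump} for $n$ steps. This
  defines a holomorphic return map $R=(R_1,R_2)$ in the coordinates $(\xi,y)$. Its
  first component is close to~$\xi_0$, and the definition of $k$ shows that
  \begin{equation}\label{Eq:R1}
    R_1=\xi_0\,\varrho\,\Phi(\sigma)/\Phi(\sigma_0)+o(1)\qquad\text{if } y=o(\tau).
  \end{equation}
  The decay of~\eqref{Eq:norm} gives
  \begin{equation}\label{Eq:R2}
    R_2=O(0.7^n\tau)\qquad\text{for all } |y|\le c|\tau|.
  \end{equation}

  By~\eqref{Eq:R2}, the equation $R_2=y$ has a unique solution
  $y(\sigma,\varrho)$. It is holomorphic and of size~$o(\tau)$. Substitute it into
  \[ R_1-\xi=0,\qquad \tau\,\partial R_1/\partial\xi=0. \]
  By~\eqref{Eq:R1}, these equations converge to
  $\varrho\,\Phi(\sigma)=\Phi(\sigma_0)$ and $\Phi'(\sigma)=0$. The limit system
  has the isolated solution $(\sigma_0,1)$, so for large $n$ our equations have a
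  solution nearby. It gives a fixed point of $R$ at which
  $\partial R_1/\partial\xi=0$.

  By Cauchy's estimates, the derivative of $R$ at this point has the form
  \[ \begin{pmatrix}0&O(1/\tau)\\ O(0.7^n)&O(0.7^n)\end{pmatrix}. \]
  Since $|\tau|$ is comparable to $0.75^n$, we have $0.7^n/\tau\to0$. So all
  eigenvalues tend to zero, and we have found an attracting cycle. It contains the
  point~\eqref{Eq:jump}, whose size tends to infinity.

  After the jump, the cycle stays close to a non-real orbit on~$\Lambda$, where all
  four coordinates are large and $F_\beta=1+O(\|\uz\|^{-4})$. It then approaches
  the backward orbit of the collision point on~$\Gamma$. The statement about
  $F_\beta$ follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorems~\ref{MT1} and~\ref{MT2}}

Let $\mathcal A_d\subset\CP'_d$ be the open set of admissible polynomials. For
$N\ge1$, let $\mathcal U_N\subset\CP'_d$ be the set of polynomials with an
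attracting cycle that contains a point of norm greater than~$N$. Attracting
cycles persist under perturbation, so $\mathcal U_N$ is open.

By Propositions \ref{P:hit} and~\ref{P:sink} and Lemma~\ref{L:lift}, every
admissible polynomial lies in the closure of~$\mathcal U_N$. By Baire's theorem,
$\mathcal A_d\cap\bigcap_N\mathcal U_N$ is a dense $G_\delta$ subset
of~$\mathcal A_d$. Each polynomial in this set has infinitely many attracting
cycles.

For every $d\ge4$ the set $\mathcal A_d$ is non-empty: take any $\delta$-chain
and put the other roots far away. This proves Theorem~\ref{MT2}. For $d\ge d_0$,
Lemma~\ref{L:ramsey} shows that every polynomial with simple roots is admissible.
So $\mathcal A_d$ is dense in~$\CP'_d$, and Theorem~\ref{MT1} follows. \qed

\end{document}
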